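\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\qn}{qn}
\DeclareMathOperator{\pw}{pw}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\CartProd}{\mathbin{\square}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{\MakeUppercase{Graphs with Quadratic Growth have\\ Unbounded Stack-Number}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct graphs with unbounded stack-number in which every ball of radius $r$ has at most $100r^2$ vertices, and we show that every graph class with growth $o(r^2)$ has bounded stack-number. This answers a question of Eppstein, Hickingbotham, Merker, Norin, Seweryn and Wood (2022). The graphs are triangulated products of two trees. More generally, the strong product of any two graphs with large pathwidth has large stack-number.
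\end{abstract}

\section{Introduction}

When can stacks do the work of queues? Heath, Leighton and Rosenberg~\cite{HLR} made this question precise by comparing the stack-number and the queue-number of a graph. Almost thirty years later, Dujmovi\'c, Eppstein, Hickingbotham, Morin and Wood~\cite{DEHMW} found graphs with queue-number at most $4$ and arbitrarily large stack-number. Hlin\v{e}n\'y and Straka~\cite{HS} revisited that proof, and Leung~\cite{Leung} brought the queue-number down to $3$. These examples depend on vertices of large degree. Eppstein, Hickingbotham, Merker, Norin, Seweryn and Wood~\cite{EHMNSW} gave examples of bounded degree, namely triangulated three-dimensional grids. Triangulated two-dimensional grids, on the other hand, need only a bounded number of stacks. This paper shows that two dimensions are already enough for stacks to fail, and that fewer are not.

We use the following definitions. Let $\prec$ be a total order on the vertices of a finite graph $G$, and let $vw$ and $xy$ be disjoint edges with $v\prec w$, $x\prec y$ and $v\prec x$. These edges \emph{cross} if $x\prec w\prec y$, and they \emph{nest} if $y\prec w$. An \emph{$s$-stack layout} of $G$ is a vertex order together with a partition of $E(G)$ into at most $s$ sets, called \emph{stacks}, none of which contains two crossing edges. A \emph{$q$-queue layout} is defined in the same way, with nesting in place of crossing. The least possible $s$ is the \emph{stack-number} $\sn(G)$, and the least possible $q$ is the \emph{queue-number} $\qn(G)$. Neither parameter increases on passing to a subgraph.

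The \emph{ball} $B(v,r)$ is the set of vertices at distance at most $r$ from $v$. The \emph{growth} of $G$ is the function $f_G(r):=\max_v|B(v,r)|$, defined for integers $r\ge1$. The growth of a graph class is the pointwise supremum of the growths of its members.

\subsection*{Is Stack-Number Bounded for Quadratic Growth?}

For queues, the degree of polynomial growth is irrelevant. Using results of Krauthgamer and Lee~\cite{KL} and Wood~\cite{Wood}, Eppstein et al.~\cite{EHMNSW} observed that every class with polynomial growth has bounded queue-number. For stacks, their three-dimensional grids show that cubic growth is too fast, and they asked whether classes with quadratic or linear growth have bounded stack-number. Campbell et al.~\cite{Campbell} settled the linear case: such classes have bounded treewidth, and hence bounded stack-number~\cite{GH}. Our main result settles the quadratic case.

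\begin{thm}\label{family}
For every integer $s\ge1$ there is a graph $G$ with maximum degree at most $11$ such that $\qn(G)\le5$, $\sn(G)>s$, and $f_G(r)\le100r^2$ for all $r\ge1$.
\end{thm}

This is best possible up to the constant $100$.

\begin{thm}\label{subquadratic}
Let $\mathcal G$ be a graph class whose growth $f$ is bounded by a polynomial. If $f(R)\le R(R+1)/2$ for some integer $R\ge1$, then $\mathcal G$ has bounded stack-number. In particular, every class with growth $o(r^2)$ has bounded stack-number.
\end{thm}

So, among classes with polynomial growth, stacks can first fall behind queues exactly at quadratic growth.

\subsection*{Products of Trees}

The graphs in Theorem~\ref{family} are built from products\footnote{The \emph{cartesian product} $G_1\CartProd G_2$ has vertex set $V(G_1)\times V(G_2)$, and two vertices are adjacent if they agree in one coordinate and are adjacent in the other. Edges $e=xx'$ of $G_1$ and $f=yy'$ of $G_2$ determine a $4$-cycle on $\{x,x'\}\times\{y,y'\}$, which we call the \emph{square} $e\times f$. A \emph{triangulation} of $G_1\CartProd G_2$ is obtained by adding one diagonal to each square. The \emph{strong product} $G_1\boxtimes G_2$ is obtained by adding both diagonals to each square.} of trees. Let $B_h$ be the complete binary tree with $2^h$ leaves. We prove the following.

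\begin{thm}\label{Main}
Let $s\ge1$ and $h\ge162s^3+6$ be integers, and let $T_1$ and $T_2$ be subdivisions of $B_h$. Then every triangulation of $T_1\CartProd T_2$ has stack-number greater than $s$.
\end{thm}

The bound does not depend on how many times the edges of $B_h$ are subdivided. We can therefore stretch the trees until their growth is linear.

\begin{proof}[Proof of Theorem~\ref{family}, assuming Theorem~\ref{Main}]
Let $Y_0$ be a single vertex. For $h\ge1$, form the rooted tree $Y_h$ by joining a new root to the roots of two copies of $Y_{h-1}$, using two paths with $4^h$ edges each. Call all the paths introduced in this recursion \emph{branches}. Then $Y_h$ is a subdivision of $B_h$, and $|V(Y_h)|\le4^{h+1}$ by induction.

We claim that $f_{Y_h}(r)\le10r$. Call a branch \emph{long} if it has more than $2r$ edges, and delete the edges and internal vertices of all long branches. Each remaining component is of one of two kinds:
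\begin{itemize}
\item a copy of some $Y_j$ with $4^j\le2r$, which has at most $8r$ vertices and meets at most one long branch;
\item a single vertex, which meets at most three long branches.
\end{itemize}
A ball of radius $r$ is connected and cannot contain both ends of a long branch. So it meets at most one of these components. If it meets none, then it has at most $2r+1$ vertices. Otherwise it also contains at most $2r$ internal vertices of each long branch incident with that component. Its size is then at most $\max\{8r+2r,\,1+6r\}=10r$, as claimed.

Let $G_h$ be the triangulation of $Y_h\CartProd Y_h$ in which $(x,y)$ is joined to $(x',y')$ whenever $x'$ is a child of $x$ and $y'$ is a child of $y$. Its maximum degree is at most $3+3+1+4=11$. Each ball of radius $r$ in $G_h$ lies in a product of two balls of radius $r$ in $Y_h$, so $f_{G_h}(r)\le100r^2$.

Order $V(Y_h)$ breadth-first, so that children of earlier vertices come earlier, and order $V(G_h)$ lexicographically. Write each edge as $(x,y)(x',y')$ with the earlier end first. Put the edges with $x'=x$ in one class. Divide the other edges into four classes, according to whether $x'$ is the first or second child of $x$, and whether $y'$ is $y$ or a child of $y$. For two disjoint edges in the same class, the earlier ends and the later ends come in the same order. Thus each class is a queue, and $\qn(G_h)\le5$. Finally, $\sn(G_h)>s$ for $h=162s^3+6$ by Theorem~\ref{Main}.
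\end{proof}

Since $G_h$ has $n\le16^{h+1}$ vertices, its stack-number is $\Omega((\log n)^{1/3})$.

Theorem~\ref{Main} also supplies a converse to a known upper bound. Suppose that $G_1$ is bipartite with bounded maximum degree, and that $G_1$ and $G_2$ have bounded stack-number. Bernhart and Kainen~\cite{BK} showed that $\sn(G_1\CartProd G_2)$ is bounded, so the diagonals in Theorem~\ref{Main} are needed. Pupyrev~\cite{Pupyrev} showed that $\sn(G_1\boxtimes G_2)$ is bounded if, in addition, the pathwidth $\pw(G_2)$ is bounded. An assumption on pathwidth cannot be avoided.

\begin{cor}\label{dichotomy}
Let $\mathcal P$ be a set of pairs of graphs. If $\sn(G_1\boxtimes G_2)$ is bounded over $(G_1,G_2)\in\mathcal P$, then so is $\min\{\pw(G_1),\pw(G_2)\}$. The converse holds if the graphs in $\mathcal P$ are bipartite and have bounded maximum degree and bounded stack-number.
\end{cor}

\begin{proof}
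Every graph with pathwidth at least $|V(F)|-1$ contains the forest $F$ as a minor~\cite{BRST}. Since $B_h$ has maximum degree at most $3$, a graph with a $B_h$ minor contains a subdivision of $B_h$. So if both $G_1$ and $G_2$ have pathwidth at least $2^{h+1}-2$, then $G_1\boxtimes G_2$ contains a graph to which Theorem~\ref{Main} applies. The converse is Pupyrev's theorem.
\end{proof}

The closest earlier result is that of Eppstein et al.~\cite{EHMNSW}, which concerns triangulated products of \emph{three} large connected graphs. From that paper we take the idea of forcing many triangles to overlap (Lemma~\ref{split}). They obtain the triangles from the topological overlap theorem of Gromov~\cite{Gromov}. We give a direct argument instead, although following a family of cocycles as a point moves in the plane is an idea from Gromov's proof. We also use the fact that $\frac13$ cannot be approximated well with few binary digits. Binary expansions play a similar part in isoperimetric bounds for complete binary trees; see~\cite{BC}, for example.

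\section{Proof of Theorem~\ref{Main}}

Let $G$ be a triangulation of $T_1\CartProd T_2$. Suppose that $G$ has an $s$-stack layout, with vertex order $v_1\prec\cdots\prec v_N$. Put
\[
k:=54s^3\qquad\text{and}\qquad\eta:=2^{-h}.
\]
The hypothesis says that $h\ge3k+6$, so
\begin{equation}\label{eta}
4\eta\le2^{-3k-4}\le\tfrac1{16}.
\end{equation}

A \emph{position} is a pair $p=(i,j)\in\{0,\dots,N\}^2$. Two positions are \emph{adjacent} if they agree in one coordinate and differ by $1$ in the other. The plan is to use the layout to assign a point of the circle $\mathbb R/\mathbb Z$ to each position. Adjacent positions will receive nearby points, and yet the boundary of the grid of positions will wind around the circle. This is impossible.

Cutting the vertex order after its first $i$ vertices and after its first $j$ vertices produces three intervals, some of which may be empty. Each square of $G$ is divided by its diagonal into two triangles, which we call \emph{cells}. A cell is \emph{split} by $p=(i,j)$ if it has a vertex in each of the three intervals. The next lemma is essentially from~\cite{EHMNSW}, and it is our only use of the stacks.

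\begin{lem}\label{split}
Each position splits at most $k$ cells.
\end{lem}

\begin{proof}
The trees have maximum degree at most $3$, so each vertex of $G$ is in at most $9$ squares and at most $18$ cells. Hence each cell meets at most $54$ cells, including itself. If more than $54s^3$ cells are split, then a greedy choice gives more than $s^3$ pairwise disjoint split cells.

Write each of these as $uvw$ with $u\prec v\prec w$, and record the stacks that contain $uv$, $uw$ and $vw$. Two of them, say $uvw$ and $u'v'w'$, have the same record. Of the three comparisons of $u$ with $u'$, $v$ with $v'$, and $w$ with $w'$, two have the same outcome. The corresponding edges of the two cells cross and lie in the same stack, a contradiction.
\end{proof}

For $x\in\mathbb R$, let $\norm{x}$ be the distance from $x$ to the nearest integer. All congruences below are modulo $1$. Call $x$ \emph{sparse} if it is congruent to a sum of at most $k$ numbers of the form $\pm2^{-d}$, where $d\ge0$ is an integer. The next lemma says that a sparse number cannot move past $\frac16$ in small steps.

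\begin{lem}\label{gap}
If $x$ is sparse and $\norm{x}\le\frac16+4\eta$, then $\norm{x}<\frac16$.
\end{lem}

\begin{proof}
Otherwise $x\equiv\pm(\frac16+\varepsilon)$ with $0\le\varepsilon\le4\eta$. For each integer $t\ge1$ we have $2^t/6\equiv\pm\frac13$, so $\norm{2^tx}\ge\frac13-2^t\varepsilon$. By \eqref{eta},
\[
\sum_{t=1}^{3k+3}\norm{2^tx}\ \ge\ k+1-(2^{3k+4}-2)\,\varepsilon\ >\ k.
\]
On the other hand, $\sum_{t\ge1}\norm{2^{t-d}}\le\frac12+\frac14+\cdots=1$ for each integer $d\ge0$. Since $x$ is sparse, the triangle inequality gives $\sum_{t\ge1}\norm{2^tx}\le k$, a contradiction.
\end{proof}

Let $r_1$ and $r_2$ be the roots of $T_1$ and $T_2$, and let $L_1$ and $L_2$ be their sets of leaves. Thus $|L_1|=|L_2|=1/\eta$. For $a\in L_1$, let $P_a$ be the path in $T_1$ from $r_1$ to $a$. For $b\in L_2$, let $Q_b$ be the path in $T_2$ from $r_2$ to $b$. For an edge $e$ of either tree, let $\mu(e)$ be the fraction of the leaves of that tree that lie below $e$. Each $\mu(e)$ is of the form $2^{-d}$.

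For $0\le i\le N$, let $\chi_i$ be the indicator function of $\{v_1,\dots,v_i\}$. For a position $p=(i,j)$ and adjacent vertices $u$ and $v$ of $G$, define
\[
\omega_p(u,v):=\chi_i(u)\chi_j(v)-\chi_i(v)\chi_j(u).
\]
This is an integer, and $\omega_p(v,u)=-\omega_p(u,v)$. For a walk $W=(u_0,\dots,u_m)$, let $\omega_p(W):=\sum_{t=1}^m\omega_p(u_{t-1},u_t)$.

For $a\in L_1$ and $b\in L_2$, let $W_{a,b}$ be the path in $G$ that goes from $(r_1,b)$ to $(a,b)$ along $P_a\times\{b\}$, and then from $(a,b)$ to $(a,r_2)$ along $\{a\}\times Q_b$. Define
\[
S_p(b):=\eta\sum_{a\in L_1}\omega_p(W_{a,b}).
\]
The next two lemmas show that the function $S_p$ on $L_2$ has a simple form, and that it changes slowly with $p$. Say that $M\subseteq L_2$ is \emph{$p$-closed} if $b\in M$ and $S_p(b')\equiv S_p(b)$ imply $b'\in M$.

\begin{lem}\label{simple}
For every position $p$:
\begin{enumerate}
\item[(a)] $S_p(b)-S_p(b')$ is sparse for all $b,b'\in L_2$;
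\item[(b)] $1-\eta|M|$ is sparse for every $p$-closed set $M\subseteq L_2$.
\end{enumerate}
\end{lem}

\begin{proof}
First consider a closed walk $C=(u,v,w,u)$ around a cell. If two of its vertices, say $u$ and $v$, lie in the same one of the three intervals determined by $p$, then $\omega_p(u,v)=0$ and $\omega_p(v,w)=-\omega_p(w,u)$. So $\omega_p(C)=0$. If the cell is split, then its vertex $z$ in the last interval has $\chi_i(z)=\chi_j(z)=0$. The two edges at $z$ contribute $0$ and the third edge contributes $\pm1$. So $\omega_p(C)=\pm1$.

Let $e=xx'$ be an edge of $T_1$ and let $f=yy'$ be an edge of $T_2$, where $x'$ is a child of $x$ and $y'$ is a child of $y$. Let $c(e,f)$ be the value of $\omega_p$ on the closed walk
\[
(x,y),\ (x,y'),\ (x',y'),\ (x',y),\ (x,y).
\]
This is the sum of the values of $\omega_p$ on closed walks around the two cells of $e\times f$, because the diagonal is traversed once in each direction. By Lemma~\ref{split},
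\begin{equation}\label{few}
\sum_{e,f}|c(e,f)|\le k.
\end{equation}

Now add up $c(e,f)$ over the squares of the rectangular grid $P_a\CartProd Q_b$. The interior edges cancel, leaving
\[
\sum_{e\in E(P_a)}\ \sum_{f\in E(Q_b)}c(e,f)
=\omega_p(\{r_1\}\times Q_b)+\omega_p(W_{a,b})-\omega_p(P_a\times\{r_2\}),
\]
where $P_a$ and $Q_b$ are traversed away from the roots. Average over $a\in L_1$. The first term on the right is an integer that does not depend on $a$, and the last term does not depend on $b$. Hence there is a number $\kappa$, independent of $b$, such that
\begin{equation}\label{formula}
S_p(b)\equiv\kappa+\sum_{f\in E(Q_b)}\ \sum_{e\in E(T_1)}\mu(e)\,c(e,f).
\end{equation}
In the resulting expression for $S_p(b)-S_p(b')$, each term $\mu(e)c(e,f)$ has coefficient $0$ or $\pm1$. So (a) follows from \eqref{few}.

For (b), let $F$ be the set of edges $f$ of $T_2$ such that $c(e,f)\neq0$ for some $e$. By \eqref{few}, $|F|\le k$. If $b,b'\in L_2$ lie in the same component of $T_2-F$, then $Q_b$ and $Q_{b'}$ use the same edges of $F$, so $S_p(b)\equiv S_p(b')$ by \eqref{formula}. Since $M$ is $p$-closed, there is a function $g\colon V(T_2)\to\{0,1\}$ that is constant on each component of $T_2-F$ and whose restriction to $L_2$ is the indicator function of $M$.

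For $f=yy'\in F$ with $y'$ a child of $y$, put $\varepsilon_f:=g(y')-g(y)\in\{0,\pm1\}$. Then $g(b)=g(r_2)+\sum_{f\in F\cap E(Q_b)}\varepsilon_f$ for each $b\in L_2$. Averaging over $b$ gives
\[
\eta|M|=g(r_2)+\sum_{f\in F}\varepsilon_f\,\mu(f).
\]
Therefore $1-\eta|M|$ is sparse.
\end{proof}

\begin{lem}\label{slow}
Let $p$ and $p'$ be adjacent positions, whose differing coordinates are $t-1$ and $t$. Let $v_t=(x,y)$. Then $|S_p(b)-S_{p'}(b)|\le2\eta$ for every $b\in L_2\setminus\{y\}$.
\end{lem}

\begin{proof}
The functions $\chi_{t-1}$ and $\chi_t$ differ only at $v_t$. So $\omega_p$ and $\omega_{p'}$ agree on edges not incident with $v_t$, and differ by at most $1$ on edges incident with $v_t$. Every vertex of $W_{a,b}$ has first coordinate $a$ or second coordinate $b$. Since $b\ne y$, the path $W_{a,b}$ can contain $v_t$ only if $a=x$, and then it has at most two edges incident with $v_t$. Thus at most one term in the sum defining $S_p(b)$ changes, and it changes by at most $2$.
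\end{proof}

A \emph{majority} at a position $p$ is a set $M\subseteq L_2$ such that:
\begin{enumerate}
\item[(M1)] $1-\eta|M|<\frac16$;
\item[(M2)] $\norm{S_p(b)-S_p(b')}<\frac16$ for all $b,b'\in M$.
\end{enumerate}
A move to an adjacent position may weaken each of these inequalities slightly. The key point is that Lemma~\ref{gap} restores both of them, so the losses do not accumulate.

\begin{lem}\label{majority}
There is a majority at every position.
\end{lem}

\begin{proof}
At $(0,0)$ the function $S_p$ is zero, so $L_2$ is a majority. It suffices to show that if $M$ is a majority at $p$, and $p'$ is adjacent to $p$, then there is a majority at $p'$.

Let $y$ be as in Lemma~\ref{slow}, and let $M^-:=M\setminus\{y\}$. For $b,b'\in M^-$, Lemma~\ref{slow} and (M2) give $\norm{S_{p'}(b)-S_{p'}(b')}<\frac16+4\eta$. This difference is sparse by Lemma~\ref{simple}(a). So $\norm{S_{p'}(b)-S_{p'}(b')}<\frac16$ by Lemma~\ref{gap}.

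Let $M'$ be the set of all $b\in L_2$ such that $S_{p'}(b)\equiv S_{p'}(b')$ for some $b'\in M^-$. By the previous paragraph, $M'$ satisfies (M2) at $p'$. Since $M'\supseteq M^-$, we have $0\le1-\eta|M'|<\frac16+\eta$. The set $M'$ is $p'$-closed, so $1-\eta|M'|$ is sparse by Lemma~\ref{simple}(b). By Lemma~\ref{gap}, $M'$ satisfies (M1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
For each position $p$, choose a majority $M_p$ and a leaf $b_p\in M_p$. Let $\sigma(p)\in\mathbb R/\mathbb Z$ be the residue of $S_p(b_p)$.

Consider the four corners of a unit square $\{i,i+1\}\times\{j,j+1\}$ of positions, and let $p_0:=(i,j)$. By (M1), more than a third of the leaves in $L_2$ belong to all four majorities. Since $|L_2|\ge64$, one such leaf $b$ is not the second coordinate of $v_{i+1}$ or of $v_{j+1}$. For each corner $p$, at most two applications of Lemma~\ref{slow} give $|S_p(b)-S_{p_0}(b)|\le4\eta$. By (M2) and \eqref{eta},
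\[
\norm{\sigma(p)-S_{p_0}(b)}<\tfrac16+4\eta<\tfrac14.
\]
So the values of $\sigma$ at the four corners lie in an open arc of length $\frac12$.

It follows that for adjacent positions $p$ and $p'$, the difference $\sigma(p')-\sigma(p)$ has a unique representative $D(p,p')\in(-\frac12,\frac12)$, and $D(p',p)=-D(p,p')$. Lifting the arc to an interval of $\mathbb R$ shows that $D$ sums to $0$ around each unit square. Adding over all unit squares, $D$ sums to $0$ along the boundary walk
\[
(0,0)\to(N,0)\to(N,N)\to(0,N)\to(0,0).
\]

We now compute this sum directly. Let $\lambda_t:=\eta\sum_{a\in L_1}\chi_t((a,r_2))$. Then $\lambda_0=0$, $\lambda_N=1$, and $\lambda_t-\lambda_{t-1}\in\{0,\eta\}$.
\begin{itemize}
\item If $p=(i,0)$ or $p=(0,j)$, then $\omega_p$ is zero, so $\sigma(p)\equiv0$. The first and last sides of the walk contribute $0$.
\item If $p=(N,j)$, then $\omega_p(u,v)=\chi_j(v)-\chi_j(u)$. Hence $\omega_p(W_{a,b})=\chi_j((a,r_2))-\chi_j((r_1,b))$, and $S_p(b)\equiv\lambda_j$ for every $b$. As $j$ increases from $0$ to $N$, the second side contributes $\lambda_N-\lambda_0=1$.
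\item If $p=(i,N)$, then $\omega_p(u,v)=\chi_i(u)-\chi_i(v)$, so likewise $S_p(b)\equiv-\lambda_i$ for every $b$. As $i$ decreases from $N$ to $0$, the third side contributes $1$.
\end{itemize}
The total is $2$ rather than $0$. Thus $G$ has no $s$-stack layout.
\end{proof}

\section{Proof of Theorem~\ref{subquadratic}}

The proof has two steps. The first finds a $2$-colouring of the vertices in which the \emph{monochromatic components} (the components of the two subgraphs induced by the colour classes) are small. It is the minimal-separator argument that Papasoglu~\cite{Papasoglu} used to bound asymptotic dimension in terms of growth, in the special case that we need.

\begin{lem}\label{colouring}
If $f_G(R)\le R(R+1)/2$ for some integer $R\ge1$, then $G$ has a red--blue vertex colouring in which each monochromatic component lies in a ball of radius $R$.
\end{lem}

\begin{proof}
Call $Z\subseteq V(G)$ \emph{separating} if each component of $G-Z$ lies in a ball of radius $R$ in $G$. For example, $V(G)$ is separating. Let $Z$ be a smallest separating set. Colour $Z$ red and the other vertices blue.

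Suppose that the red component containing some vertex $x$ does not lie in $B(x,R)$. Let $X_r$ be the set of vertices at distance exactly $r$ from $x$. Then $Z$ meets each of $X_0,\dots,X_R$. Fix $r\in\{1,\dots,R\}$, and let
\[
Z':=\bigl(Z\setminus B(x,r-1)\bigr)\cup X_r.
\]
A component of $G-Z'$ either lies in $B(x,r-1)$ or avoids $B(x,r)$. In the second case it avoids $Z$, and so it lies in a component of $G-Z$. Hence $Z'$ is separating. By the choice of $Z$,
\[
|X_r|\ge|Z\cap B(x,r-1)|\ge r.
\]
Therefore $|B(x,R)|\ge1+R(R+1)/2$, a contradiction.
\end{proof}

The second step turns such a colouring into a stack layout. Eppstein et al.~\cite{EHMNSW} used this connection for graphs with maximum degree at most $5$. We include a proof for completeness.

\begin{lem}\label{convert}
Let $c,q\ge1$ be integers. Suppose that $G$ has maximum degree at most $c$, a $q$-queue layout, and a red--blue vertex colouring in which each monochromatic component has at most $c$ vertices. Then $\sn(G)\le(4cq)^{2c}+c^2$.
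\end{lem}

\begin{proof}
Let $\prec$ be the vertex order of the queue layout. Partition each queue into at most $2c$ matchings. Each matching defines two partial maps on $V(G)$: one sends the earlier end of each edge to its later end, and the other is its inverse. No two edges of the matching nest, so both maps are strictly increasing with respect to $\prec$. There are at most $4cq$ such maps in all.

Choose a vertex $\ell(C)$ in each monochromatic component $C$. Consider an edge $uv$ with $u$ in a red component $C$ and $v$ in a blue component $D$. Choose a path that goes from $\ell(C)$ to $u$ within $C$, then along $uv$, and then from $v$ to $\ell(D)$ within $D$. This path has at most $2c-1$ edges, and each of its steps is an application of one of our maps. The sequence of these maps is the \emph{type} of $uv$. There are at most $(4cq)^{2c}$ types.

The vertex $\ell(C)$ and the type determine the path, and hence determine $uv$, which is the only edge of the path with ends of different colours. So two distinct edges of the same type join components $C,D$ and $C',D'$ with $C\ne C'$. Say $\ell(C)\prec\ell(C')$. A composition of strictly increasing partial maps is strictly increasing, so $\ell(D)\prec\ell(D')$.

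Now list the red components in increasing order of $\ell$, followed by the blue components in decreasing order of $\ell$, keeping the vertices of each component consecutive. The four components above appear in the order $C,C',D',D$. Thus edges of the same type do not cross, and one stack suffices for each type. Edges inside different components do not cross either, so $c^2$ further stacks hold all remaining edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{subquadratic}]
As noted in the introduction, every class with polynomial growth has bounded queue-number~\cite{EHMNSW,KL,Wood}. So there is an integer $q\ge1$ such that $\qn(G)\le q$ for all $G\in\mathcal G$. Let $c:=R(R+1)/2$. Each $G\in\mathcal G$ has maximum degree at most $f(1)\le f(R)\le c$. By Lemma~\ref{colouring}, $G$ has a red--blue colouring whose monochromatic components have at most $c$ vertices. Lemma~\ref{convert} gives $\sn(G)\le(4cq)^{2c}+c^2$. Finally, if $f(r)=o(r^2)$, then $f$ is bounded by a polynomial and every sufficiently large $R$ satisfies the hypothesis.
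\end{proof}

\section{Reflections}

We end with two consequences and some open problems.

Dujmovi\'c et al.~\cite{DEHMW} used their separation to disprove a conjecture of Blankenship and Oporowski, which asserted that stack-number is bounded in terms of the stack-number of a bounded-length subdivision. Their argument uses a theorem of Dujmovi\'c and Wood~\cite{DW}: subdividing each edge of a $q$-queue graph $1+2\lceil\log_2q\rceil$ times gives a graph with a $3$-stack layout. With $q=5$, subdividing each edge of $G_h$ seven times leaves stack-number at most $3$. So the conjecture fails even for graphs with quadratic growth.

Stack-number also distinguishes a product of two trees from a product of a tree and a path. A graph $H$ with bounded treewidth and bounded maximum degree is a subgraph of $T\boxtimes K_c$, where $c$ is bounded and $T$ is a tree with bounded maximum degree~\cite{DO}. For any path $P$ we then have $H\boxtimes P\subseteq T\boxtimes(K_c\boxtimes P)$, and the latter graph has bounded stack-number by Pupyrev's theorem. Theorem~\ref{family} therefore gives a class with quadratic growth that does not embed in such products $H\boxtimes P$.

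The following questions are not settled here.
\begin{itemize}
\item Dujmovi\'c et al.~\cite{DEHMW} asked whether $2$-queue graphs have bounded stack-number. Our results do not decide this.
\item What is the stack-number of $B_h\boxtimes B_h$? Theorem~\ref{Main} gives a lower bound of $\Omega(h^{1/3})$, and Pupyrev's construction gives an upper bound of $O(h)$. The cube root comes only from Lemma~\ref{split}.
\item Do $n$-vertex graphs with quadratic growth have stack-number at most polylogarithmic in $n$?
\item What is the infimum of $\limsup_{r\to\infty}f(r)/r^2$ over the growth functions $f$ of classes with unbounded stack-number? By Theorems~\ref{family} and~\ref{subquadratic}, it lies between $\frac12$ and $100$.
\end{itemize}

\end{document}
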